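\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{thm}{section}
\numberwithin{equation}{section}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\G}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\ve}{\varepsilon}
\newcommand{\tl}{\tilde\lambda}
\newcommand{\lge}{\lvert\log|\ve|\rvert}

\title[Resonances emerging from zero energy]{Counting and classifying the resonances that emerge from zero energy in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the eigenvalues and resonances that emerge from zero energy when a compactly supported potential on $\R^2$ is perturbed. We assume no symmetry and allow any degeneracy. We prove that the number of small resonances on each nonphysical sheet is conserved under all small perturbations, and deduce a criterion for a negative eigenvalue to persist as a resonance. For analytic families we find all possible asymptotics. Apart from at most one exponentially small eigenvalue, every eigenvalue persists, and the energies behave like $c\,\ve^a\lge^b$ with $a$ a positive integer and $b\in\{-2,-1,-\frac12,0,1\}$. All five values of $b$ occur.
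\end{abstract}
\maketitle

\section{Introduction}

A negative eigenvalue of a Schr\"odinger operator on $\R^2$ which is pushed up to zero may come back as a resonance, or it may leave nothing behind. Christiansen, Datchev, and Griffin \cite{cdg} call these outcomes \emph{persistence} and \emph{disappearance}. For radial potentials, perturbed to first order by a function of one sign, they prove that nonradial eigenfunctions lead to the first outcome and radial ones to the second.

Without symmetry, a perturbation couples the different kinds of zero energy states, and the problem no longer splits into scalar equations. We show that it still obeys a conservation law. In Section \ref{s:persist} we state this law and deduce a persistence criterion for continuous families. In Section \ref{s:rates} we give asymptotics, first for perturbations of definite sign and then for arbitrary analytic families. The examples of Section \ref{s:ex} show that these results are sharp.

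\subsection{Persistence without symmetry}\label{s:persist}

All potentials are real, bounded, and zero outside the unit disc $\D$. A dilation reduces any common compact support to this case. Let $P_V=-\Delta+V$, and let $\Lambda$ be the Riemann surface of the logarithm. A point $\lambda\in\Lambda$ is a \emph{resonance} if $(P_V-\lambda^2)u=0$ has a nonzero solution, called a \emph{resonant state}, equal to $\sum_\ell c_\ell H^{(1)}_\ell(\lambda r)e^{i\ell\theta}$ for $r>1$. We always count with multiplicity (see Section \ref{s:res}). The resonances are symmetric under $\arg\lambda\mapsto\pi-\arg\lambda$, and those with $0\le\arg\lambda\le\pi$ are the points $i\sqrt{-E}$ with $E$ a negative eigenvalue \cite{cdg}.

Let $\G_l(V)$ be the space of solutions of $P_Vu=0$ which are $O(|x|^l)$ at infinity. Each $u\in\G_0(V)$ equals $\sum_\ell u_\ell r^{-|\ell|}e^{i\ell\theta}$ for $r\ge1$. We call $0$ a resonance if $\G_0(V)\ne\{0\}$. Put
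\[
s(V)=\dim\G_0/\G_{-1}\le1,\qquad p(V)=\dim\G_{-1}/\G_{-2}\le2,\qquad k(V)=\dim\G_{-1}.
\]
Thus $s$ counts $s$-resonances, $p$ counts $p$-resonances, and $k$ counts $p$-resonances and zero eigenfunctions together. For integers $n\ge1$ let
\[
\Sigma_n(\delta)=\{\lambda\in\Lambda:\ |\lambda|<\delta,\ \ \tfrac\pi4-n\pi<\arg\lambda<\tfrac{5\pi}4-n\pi\}.
\]
The closures of these sectors and of their mirror images cover the nonphysical sheets near zero. The sector $\Sigma_1(\delta)$ contains the small points of the fourth quadrant $\{-\pi/2<\arg\lambda<0\}$.

\begin{thm}\label{t:count}
Fix $V_0$ and $n\ge1$. For every sufficiently small $\delta>0$ there is $\eta>0$ such that the following holds when $\|V-V_0\|_\infty<\eta$.
\begin{enumerate}
\item $P_V$ has exactly $k(V_0)-k(V)$ resonances in $\Sigma_n(\delta)$, and no nonzero resonance on its boundary. Together with $k(V)$ copies of $0$, they form an unordered $k(V_0)$-tuple which depends continuously on $V$.
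\item $P_V$ has at most $k(V_0)+s(V_0)$ eigenvalues in $(-\delta^2,0)$. If it has none, then all its resonances in $\Sigma_1(\delta)$ lie in the fourth quadrant.
\end{enumerate}
\end{thm}

Now let $\ve\mapsto V_\ve\in L^\infty$ be continuous near $\ve=0$, and write $P_\ve=P_{V_\ve}$. Let $E_\ve$, $\ve<0$, be a continuous family of negative eigenvalues tending to $0$ as $\ve\uparrow0$. We say that $E_\ve$ \emph{persists} if $\lambda_\ve=i\sqrt{-E_\ve}$ extends to a continuous family of resonances, defined for all small $|\ve|$, with values in the cut plane $\{0\}\cup\{-\pi/2\le\arg\lambda<3\pi/2\}$. It persists \emph{with its state} if nonzero resonant states can also be chosen continuously in $H^1(\D)$. These are the two ways of reading the definition in \cite{cdg}. We call the family \emph{absorbing} if there is $\delta>0$ such that, for small $\ve>0$, $P_\ve$ has no eigenvalue in $(-\delta^2,0)$ and no $s$-resonance.

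\begin{thm}\label{t:persist}
In a continuous absorbing family, $E_\ve$ persists if and only if $P_0$ has a $p$-resonance or a zero eigenvalue.
\end{thm}

The families of \cite[Theorem 1.1]{cdg} are absorbing, by Theorem \ref{t:def} below. So Theorem \ref{t:persist} gives the criterion of that theorem without radial symmetry, smoothness, or a sign condition on the perturbation. If the family is not absorbing and $k(V_0)\ge1$, Theorem \ref{t:count} still continues $\lambda_\ve$ into $\Sigma_1(\delta)\cup\{0\}$. The continuation may then be forced to cross the cut, even for a $C^\infty$ family (Section \ref{s:mob}).

\subsection{Asymptotics}\label{s:rates}

From now on $k$, $p$, $s$ refer to $V_0$ unless we indicate otherwise. In the next two theorems $\delta>0$ is sufficiently small, and $|\ve|$ is sufficiently small depending on $\delta$.

Suppose first that the continuous family $V_\ve$ satisfies
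\begin{equation}\label{e:W}
V_\ve=V_0+\ve W+O(\ve^2)\ \text{ in }L^\infty,\qquad\text{and put}\quad Q(u)=\int W|u|^2.
\end{equation}
We assume that $Q$ is positive definite on $\G_0(V_0)$. This is automatic if $W\ge0$ and $W\not\equiv0$, since nonzero solutions vanish only on null sets \cite{dfg}. On $\G_{-1}(V_0)$ define the forms
\[
B(u)=2\pi(|u_1|^2+|u_{-1}|^2),\qquad C(u)=\lim_{R\to\infty}\Big(\int_{|x|<R}|u|^2-B(u)\log R\Big),
\]
and let $\mu_1(L),\dots,\mu_k(L)$ be the eigenvalues of $LB+C$ relative to $Q$. By Rellich's theorem \cite[II.6]{kato} they can be taken meromorphic in $1/L$ near $0$, with $\mu_j\sim L/\beta_j$ for $j\le p$ and $\mu_j\to1/\alpha_j$ for $j>p$. Here the $1/\beta_j$ are the nonzero eigenvalues of $B$ relative to $Q$, and the $\alpha_j$ are the eigenvalues of $Q$ on $\G_{-2}(V_0)$ relative to the $L^2$ norm. With $\gamma$ denoting Euler's constant, let $\tl_j(\ve)$ be the small solution of
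\begin{equation}\label{e:model}
\lambda^2\mu_j(L_0(\lambda))=\ve,\qquad L_0(\lambda):=\log2-\gamma+\tfrac{i\pi}2-\log\lambda,
\end{equation}
whose argument is near $\pi/2$ for $\ve<0$ and near $0$ for $\ve>0$ (see Lemma \ref{l:scalar}).

\begin{thm}\label{t:def}
Assume \eqref{e:W}, with $Q$ positive definite on $\G_0(V_0)$.
\begin{enumerate}
\item For $\ve<0$, $P_\ve$ has exactly $k+s$ eigenvalues in $(-\delta^2,0)$. For $\ve>0$ it has none, zero is not a resonance, and there are exactly $k$ resonances of modulus less than $\delta$ in the fourth quadrant.
\item These $k$ resonances continue $k$ of the eigenvalues. They form continuous families
\[
\lambda_j(\ve)=\tl_j(\ve)\big(1+O(\ve\log|\ve|)\big),\qquad j=1,\dots,k,
\]
for both signs of $\ve$. In particular $\lambda_j^2\sim2\beta_j\ve/\lge$ for $j\le p$, and $\lambda_j^2\sim\alpha_j\ve$ for $j>p$. If $\mu_j\not\equiv\mu_i$ for all $i\neq j$, then $\lambda_j^2$ persists with its state.
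\item If $s=1$, let $\psi\in\G_0(V_0)$ be $Q$-orthogonal to $\G_{-1}(V_0)$ and tend to $1$ at infinity. The remaining eigenvalue satisfies $\log|E_\ve|=4\pi/(\ve Q(\psi))+O(1)$, and it does not persist with its state.
\end{enumerate}
\end{thm}

For radial potentials each $\mu_j$ is constant or affine. Then \eqref{e:model} is solved by a square root or by the Lambert function, which gives the leading terms of \cite[Theorem 1.2]{cdg}. Our error equals the one there for angular momentum $\pm2$, and is larger by a logarithm for the other modes.

For analytic families no hypothesis on the perturbation is needed.

\begin{thm}\label{t:an}
Let $\ve\mapsto V_\ve\in L^\infty$ be real analytic. Then $k(V_\ve)$ has a constant value $k'$ for small $\ve\ne0$, and there are $k-k'$ triples
\[
a_j\in\{1,2,\dots\},\qquad b_j\in\{-2,-1,-\tfrac12,0,1\},\qquad c_j\in\R\setminus\{0\},
\]
with the following properties.
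\begin{enumerate}
\item For each $n\ge1$, the resonances in $\Sigma_n(\delta)$ can be labeled so that
\begin{equation}\label{e:rate}
\lambda_j(\ve)^2\sim c_j\,\ve^{a_j}\lge^{b_j}\qquad\text{as }\ve\to0.
\end{equation}
\item For each $j$, on each side of $\ve=0$ where $c_j\ve^{a_j}<0$, there is an eigenvalue with the asymptotics \eqref{e:rate}. Each such eigenvalue defined for $\ve<0$ persists with its state. It continues as a resonance in the fourth quadrant if $a_j$ is odd, and as an eigenvalue if $a_j$ is even.
\item There is at most one further eigenvalue in $(-\delta^2,0)$. If it occurs for arbitrarily small $\ve\neq0$, then there is a real meromorphic function $f$ with a pole at $0$ such that it is present exactly when $f(\ve)>0$, and it equals $-4e^{-2\gamma-2f(\ve)}(1+O(\ve^\infty))$.
\item If $b_j=1$, then $a_j$ is even and $c_j<0$. If $b_j=-2$, then $a_j$ is even and $c_j>0$. Every triple allowed by these rules occurs for some analytic family.
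\end{enumerate}
\end{thm}

Thus in an analytic family only an exponentially small eigenvalue can disappear. Without the definiteness of $Q$, such an eigenvalue can occur even if $P_0$ has no $s$-resonance (Section \ref{s:mob}).

\subsubsection{Further background and context}

For the coupling constant problem $-\Delta+gV$, the three scales of eigenvalues in Theorem \ref{t:def} go back to Klaus and Simon \cite{ks} and Holden \cite{ho}. These papers allow nonradial potentials but do not treat resonances. The closest work is \cite{cdg}. Besides the radial case, it treats nonradial potentials for which zero is a simple eigenvalue and there is no $s$- or $p$-resonance \cite[Lemma 3.9]{cdg}. It also indicates that its method applies whenever the singularity of the resolvent at zero has rank one. The general picture for perturbations of one sign is described informally, with a reference to \cite{cdg}, in the introduction of \cite{cd}, where that singularity is computed. Recently Noja and Raso Stoia \cite{nr} found both persistence and disappearance for a point interaction in model planar domains, again a rank one problem.

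Our tools are classical. We use an exterior Dirichlet-to-Neumann map, as in \cite{lvh}, and Schur complements, as in \cite{jn}. The key observation is that the resulting matrix has a definite imaginary part on the rays bounding $\Sigma_n$. This is the mechanism behind the stability of determinantal polynomials \cite{bb}. For analytic families we combine it with Jung's parametrization of roots \cite{jung} and the reality argument from Rellich's theorem. Our estimates are not uniform in $n$.

\section{Preliminaries}

Throughout, $|\lambda|$ is small and $\arg\lambda$ stays in a bounded interval, on which constants may depend. We write $n_-(M)$ for the number of negative eigenvalues of a Hermitian matrix $M$.

\subsection{Bessel and Hankel functions}

Put $\kappa=-i\lambda$ and $w=\kappa^2=-\lambda^2$. Then $H^{(1)}_\ell(\lambda r)$ is a constant multiple of $K_\ell(\kappa r)$. For $\ell\ge0$ let $t_\ell=\kappa K_{\ell-1}(\kappa)/K_\ell(\kappa)$, and let $L=L(\lambda)=1/t_0$. The recurrence relations \cite[10.29]{dlmf} give $-\kappa K_\ell'(\kappa)/K_\ell(\kappa)=\ell+t_\ell$ and
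\begin{equation}\label{e:t}
t_0=1/L,\qquad t_1=wL,\qquad t_{\ell+1}=\frac w{2\ell+t_\ell}.
\end{equation}
The series \cite[10.31]{dlmf} give
\begin{equation}\label{e:L}
L(\lambda)=L_0(\lambda)+O(|w||L_0|^2),\quad\text{so}\quad L\sim-\log|\lambda|,\quad \im L=\tfrac\pi2-\arg\lambda+o(1).
\end{equation}
We will also treat $w$ and $L$ as \emph{independent} complex variables, with $|L|$ large and $|wL|$ small, and define $t_\ell$ by \eqref{e:t}. For $\ell\ge1$, $t_\ell$ is then an analytic function of $(w,wL)$, and $|t_\ell|\le1/2$ when $|w|,|wL|\le1/2$.

\begin{lem}\label{l:sign}
If $\im w<0$, $\im L\ge0$, and $\im(wL)\le0$, then $\im t_\ell\le0$ for all $\ell\ge0$.
\end{lem}

\begin{proof}
This is clear for $\ell=0$. For $\ell\ge1$ we show that $\im t_\ell\le0\le\im(t_\ell/w)$. For $\ell=1$ this is the hypothesis. The inductive step follows from $1/t_{\ell+1}=2\ell/w+t_\ell/w$ and $t_{\ell+1}/w=1/(2\ell+t_\ell)$.
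\end{proof}

\begin{lem}\label{l:scalar}
Let $a>0$, let $b$ and $c\neq0$ be real, and let $N>a$. Suppose $g(\ve,L)$ is analytic in $L$, and $g\sim c\,\ve^aL^b$ as $\ve\to0$ and $L\to\infty$ with $\re L>0$ and $L=O(\lge)$. Fix the sign of $\ve$, and let $e^{2i\vartheta}=\sgn(c\ve^a)$. For small $\delta$ and $\ve$, the equation $\lambda^2=g(\ve,L(\lambda))$ has exactly one solution with $|\ve|^N\le|\lambda|^2\le\delta^2$ and $|\arg\lambda-\vartheta|<\pi/4$. It is simple, and
\begin{equation}\label{e:scalar}
\lambda^2\sim c\,\ve^a\big(\tfrac a2\lge\big)^b.
\end{equation}
Near the solution, the derivative of $\lambda^2/g$ with respect to $\log\lambda$ is close to $2$. The same holds with $L_0$ in place of $L(\lambda)$.
\end{lem}

\begin{proof}
Taking logarithms shows that any solution has $2\log|\lambda|\sim a\log|\ve|$. Hence $L\sim\frac a2\lge$, and \eqref{e:scalar} follows. Now write $\lambda=e^{i\vartheta+z}|c\ve^a|^{1/2}(\frac a2\lge)^{b/2}$. Then $\lambda^2/g\to e^{2z}$ locally uniformly in $z$, and Hurwitz's theorem applies at $z=0$.
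\end{proof}

\subsection{Resonances}\label{s:res}

Let $R_0(\lambda)$ be the continued free resolvent, restricted to $\D$. By the Birman--Schwinger principle \cite[Section 2.3]{cdg}, $\lambda\in\Lambda$ is a resonance exactly when $I+VR_0(\lambda)$ is not invertible on $L^2(\D)$, and the resonant states are the solutions of $u=-R_0(\lambda)Vu$. The \emph{multiplicity} of $\lambda$ is its Gohberg--Sigal multiplicity for this operator function, or equivalently its order as a zero of $\det_2(I+VR_0(\lambda))$. Such multiplicities are unchanged by invertible analytic factors, by passing to a Schur complement, and by exchanging $VR_0$ and $R_0V$ \cite{gs}.

For $u\in\cH:=H^1(\D)$ let $u_\ell$ be the Fourier coefficients of $u|_{r=1}$. Define
\begin{gather*}
q_V(u,v)=\int_\D(\nabla u\cdot\nabla\bar v+Vu\bar v)+2\pi\sum_\ell|\ell|u_\ell\bar v_\ell,\\
q_{V,w,L}(u,v)=q_V(u,v)+w\int_\D u\bar v+2\pi\sum_\ell t_{|\ell|}u_\ell\bar v_\ell .
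\end{gather*}
We use $q_V$ with $V=\one_\D$ as the inner product of $\cH$. Then $q_{V,w,L}$ is represented by an operator $T_V(w,L)$ which is the identity plus a compact operator. By \eqref{e:t},
\begin{equation}\label{e:q}
q_{V,w,L}=q_V+L^{-1}A+wLB+w\,\mathcal C(w,wL),
\end{equation}
where $A(u,v)=2\pi u_0\bar v_0$, $B(u,v)=2\pi(u_1\bar v_1+u_{-1}\bar v_{-1})$, and
\[
\mathcal C(w,t_1)(u,v)=\int_\D u\bar v+2\pi\sum_{|\ell|\ge2}\frac{u_\ell\bar v_\ell}{2|\ell|-2+t_{|\ell|-1}}.
\]
By Green's formula, the kernel of $q_V$ consists of the restrictions of the elements of $\G_0(V)$. On $\G_{-1}(V)$ we have $\mathcal C(0,0)=C$.

Write $T_V(\lambda)=T_V(-\lambda^2,L(\lambda))$. If $0<\arg\lambda<\pi$ and $h\in L^2(\D)$, Green's formula gives $\langle T_0(\lambda)R_0(\lambda)h,v\rangle_\cH=\int h\bar v$. This identity continues analytically in $\lambda$. So $T_0(\lambda)$ has dense range, hence is invertible, and
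\begin{equation}\label{e:BS}
T_V(\lambda)=T_0(\lambda)(I+R_0(\lambda)V).
\end{equation}

\subsection{Reduction to a matrix}

\begin{lem}\label{l:F}
Fix $V_0$. There are a finite dimensional space $X\subset\cH$ and, for $V$ near $V_0$, injections $U_V(w,wL)\colon X\to\cH$ and operators
\begin{equation}\label{e:F}
F_V(w,L)=M_V+L^{-1}A+wLB+wC_V(w,wL)
\end{equation}
on $X$ with the following properties. We write $F_V(\lambda)=F_V(-\lambda^2,L(\lambda))$.
\begin{enumerate}
\item $U_V$, $M_V$, $C_V$ are analytic in $V$ and in their arguments. The matrices $M_V$ and $C_V$ are real symmetric for real arguments, and $C_V(0,0)>0$. The matrices $A=e\otimes e$ and $B$ are real, nonnegative, and independent of $V$.
\item The small nonzero resonances, with multiplicities, are the zeros of $\det F_V(\lambda)$, and $U_V$ maps $\ker F_V(\lambda)$ onto the resonant states. Likewise $U_V(0,0)$ identifies $\ker M_V$ with $\G_0(V)$, preserving $A$ and $B$. Under this identification, $C_V(0,0)$ restricts to $C$ on $\G_{-1}(V)$, and the derivative of $M_V$ in a direction $W$ restricts to $\int W|u|^2$.
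\item Under the hypotheses of Lemma \ref{l:sign}, $\im F_V(w,L)$ is negative definite.
\item For small $\kappa>0$, $P_V$ has $n_-(F_V(i\kappa))$ eigenvalues below $-\kappa^2$. It has $n_-(M_V)$ negative eigenvalues in all. The two notions of multiplicity of a small eigenvalue agree.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\cH\subset L^2(\D)$ compactly, we can choose $X$, spanned by real functions, so that $q_V(u,u)\ge\frac12\|u\|_\cH^2$ on $X^\perp$ for all $V$ near $V_0$. Enlarge $X$ so that $u_0=u_{\pm1}=0$ on $X^\perp$. Then $A$ and $B$ act only in $X$, and the compression of $T_V(w,L)$ to $X^\perp$ is invertible for small $(w,wL)$. Let $F_V$ be the Schur complement. That is, $U_V\phi$ is the element of $\phi+X^\perp$ with $T_VU_V\phi\in X$, and $F_V=T_VU_V$. Thus
\begin{equation}\label{e:FU}
\langle F_V\phi,\phi\rangle=q_{V,w,L}(U_V\phi,U_V\phi).
\end{equation}

By \eqref{e:q}, $F_V-L^{-1}A-wLB$ is the Schur complement of $q_V+w\,\mathcal C(w,t_1)$. This is analytic in $(V,w,t_1)$, and at $w=0$ it is a matrix $M_V$ independent of $t_1$. This gives \eqref{e:F}. At a self-adjoint point, the derivative of the Schur complement of $T$ is $U^*T'U$. Hence $C_V(0,0)=U_V^*\mathcal C(0,0)U_V>0$, and the derivative of $M_V$ is as stated. Together with \eqref{e:BS} this proves (1) and (2). For (3), \eqref{e:FU} and Lemma \ref{l:sign} give $\im\langle F_V\phi,\phi\rangle\le\im w\,\|U_V\phi\|_{L^2(\D)}^2$.

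For (4), the boundary terms of $q_{V,w,L}$ at $\lambda=i\kappa$ equal the minimum of $\int_{r>1}(|\nabla u|^2+\kappa^2|u|^2)$ over all extensions of $u$. By the min-max principle, the number of eigenvalues below $-\kappa^2$ is the negative index of this form. This index is $n_-(F_V(i\kappa))$, because the form is positive on $X^\perp$. As $\kappa\downarrow0$, $F_V(i\kappa)-M_V$ is positive and tends to $0$, so the index is eventually $n_-(M_V)$. Finally, $1/L$ and $wL$ increase with $w=\kappa^2$, so $\frac d{dw}F_V(i\kappa)\ge C_V(0,0)+o(1)>0$. Therefore the order of a zero of $\det F_V$ on this ray equals the dimension of the kernel.
\end{proof}

For a family $V_\ve$ we write $F_\ve$ and $M_\ve$.

\section{Eigenvalues and resonances}

\subsection{Counting}

Here we prove Theorems \ref{t:count} and \ref{t:persist}. For a fixed $V$, decompose $X=X_1\oplus X_2\oplus X_3\oplus X_4$ orthogonally, so that
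\[
X_4\cong\G_{-2}(V),\qquad X_3\oplus X_4\cong\G_{-1}(V),\qquad X_2\oplus X_3\oplus X_4=\ker M_V.
\]
Then $A$ annihilates $X_3\oplus X_4$ and $B$ annihilates $X_4$. The diagonal blocks $M_{11}$, $A_{22}$, $B_{33}$, $C_{44}$ of $M_V$, $A$, $B$, $C_V(0,0)$ are invertible.

\begin{lem}\label{l:scale}
Let $\rho=|\lambda|$, $\tau=-\log\rho$, and $S=\diag(1,\tau^{1/2},\rho^{-1}\tau^{-1/2},\rho^{-1})$. As $\rho\to0$,
\[
SF_V(\lambda)S=\diag\big(M_{11},\,A_{22},\,\tfrac w{|w|}B_{33},\,\tfrac w{|w|}C_{44}\big)+o(1).
\]
Moreover $\det F_V(w,L)=\sum_{j}w^j\pi_j(V,L)$, where the $\pi_j$ are Laurent polynomials in $L$, the first nonzero one has index $j=k(V)$, and its degree is $p(V)-s(V)$.
\end{lem}

\begin{proof}
By \eqref{e:F}, the $(1,2)$ block of $F_V$ is $O(1/\tau)$. The blocks in the third row and column are $O(\rho^2\tau)$, and those in the fourth are $O(\rho^2)$. So the off-diagonal blocks of $SF_VS$ tend to zero. The diagonal ones are as stated because $L\sim\tau$. Consequently $\det F_V(\lambda)$ is asymptotic to a nonzero multiple of $w^{k(V)}L^{p(V)-s(V)}$.

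On the other hand, $\det F_V$ is a polynomial in $1/L$ with coefficients analytic in $(w,wL)$. This gives the expansion, whose tail from index $j$ on is $O(|wL|^j)$. When $L=L(\lambda)$ and $\lambda\to0$, the first nonzero term dominates, and we compare the two asymptotics.
\end{proof}

\begin{lem}\label{l:count}
Part (1) of Theorem \ref{t:count} holds.
\end{lem}

\begin{proof}
On the two rays bounding $\Sigma_n$ we have $w=-i|w|$, and $\im L>0$ by \eqref{e:L}. Also $\im(wL)=-|w|\re L<0$. By Lemma \ref{l:F}(3), $F_V(\lambda)$ lies there in
\[
\mathcal K=\{F:\im F\text{ is negative definite}\},
\]
for all $V$ near $V_0$ and all small $|\lambda|$. The set $\mathcal K$ is convex and consists of invertible matrices. In particular there are no resonances on these rays.

Suppose the arc $|\lambda|=\rho$ joining the two rays contains no resonance. Follow $F_V$ along this arc, with $\arg\lambda$ increasing, and close the path by a straight segment in $\mathcal K$. Let $\nu_V(\rho)$ be the winding number of the determinant along this loop. Loops in $\mathcal K$ have winding number zero. So by the argument principle, the number of resonances in the sector with $\rho_1<|\lambda|<\rho_2$ is $\nu_V(\rho_2)-\nu_V(\rho_1)$.

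Multiplying on both sides by the matrix $S$ of Lemma \ref{l:scale} does not change $\nu_V(\rho)$. As $\rho\to0$, the resulting loop converges uniformly to a loop of invertible matrices, along which $w/|w|$ goes once around the unit circle and then stays constant. Hence $\nu_V(\rho)=k(V)$ for all sufficiently small $\rho$, depending on $V$.

For small $\delta$ we therefore have $\nu_{V_0}(\delta)=k(V_0)$. By continuity, $\nu_V(\delta)=k(V_0)$ for $V$ near $V_0$. So $\Sigma_n(\delta)$ contains $k(V_0)-k(V)$ resonances. The tuple is continuous at $V$ by Hurwitz's theorem at its nonzero points, and by the count just proved, with $V$ in place of $V_0$, at the point $0$.
\end{proof}

\begin{lem}\label{l:quad}
Part (2) of Theorem \ref{t:count} holds. Moreover, a resonant state $u$ for $\lambda\in\Sigma_n(\delta)$ satisfies $|u_0|^2\lesssim|w||L|^3\|u\|_\cH^2$.
\end{lem}

\begin{proof}
For small $\delta$, $F_{V_0}(i\delta)$ is invertible and has $n_-(M_{V_0})$ negative eigenvalues. The same is true of $F_V(i\delta)$ for $V$ near $V_0$. By Lemma \ref{l:F}(4),
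\begin{equation}\label{e:neig}
\#\{\text{eigenvalues of $P_V$ in }(-\delta^2,0)\}=n_-(M_V)-n_-(M_{V_0})\le\dim\ker M_{V_0}=k+s.
\end{equation}

Suppose this number is zero. Then the negative eigenvalues of $M_V$ are bounded away from $0$, independently of $\delta$. Lemma \ref{l:F}(3) excludes resonances with $-3\pi/4\le\arg\lambda\le-2\pi/3$, and there are none with $0\le\arg\lambda\le\pi/4$. It remains to exclude $|\arg\lambda+\pi/2|\le\pi/6$. There $\re w\ge|w|/2$ and $\arg L=o(1)$. Put $R=F_V-M_V$ and
\[
[\phi]^2=|L|^{-1}\langle A\phi,\phi\rangle+|wL|\langle B\phi,\phi\rangle+|w||\phi|^2.
\]
Then $\re\langle R\phi,\phi\rangle\gtrsim[\phi]^2$ and $|\langle R\phi,\phi'\rangle|\lesssim[\phi][\phi']$. Let $F_V\phi=0$, and split $\phi=\phi_++\phi_-$ according to the nonnegative and negative spectral subspaces of $M_V$. Pairing the equation with $\phi_+$ gives $[\phi_+]\lesssim[\phi_-]$. Pairing it with $\phi_-$ then gives $|\phi_-|^2\lesssim[\phi_-]^2\lesssim|L|^{-1}|\phi_-|^2$. For small $\delta$ this forces $\phi_-=0$, and then $\phi_+=0$.

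For the last statement, $\im\langle F_V\phi,\phi\rangle=0$ gives $|\im L^{-1}|\langle A\phi,\phi\rangle\lesssim|wL||\phi|^2$. On $\Sigma_n(\delta)$ we have $|\im L^{-1}|\gtrsim|L|^{-2}$, by \eqref{e:L}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:persist}]
An unordered tuple depending continuously on a real parameter can be labeled continuously \cite[Theorem II.5.2]{kato}. If $k\ge1$, apply this to the tuple of Theorem \ref{t:count}(1), with $n=1$ and $\ve\ge0$. Its entries vanish at $\ve=0$. By Theorem \ref{t:count}(2), for $\ve>0$ they are zero or lie in the fourth quadrant. So $E_\ve$ persists.

If $k=0$, then for small $\ve>0$ we have $k(V_\ve)=0$, and there is no nonzero resonance in the closure of $\Sigma_1(\delta)$ or of its mirror image. As the family is absorbing, the cut plane contains no resonance of modulus less than $\delta$. So $E_\ve$ does not persist.
\end{proof}

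\subsection{The exponentially small eigenvalue}

Let $\Pi_\ve$ be the orthogonal projection onto $\ker M_\ve$. If $\Pi_\ve e=0$, put $f(\ve)=-\langle M_\ve^{-1}e,e\rangle$, with the inverse taken on the range of $M_\ve$.

\begin{lem}\label{l:exp}
Let $N\ge1$, and suppose that for small $\ve\ne0$ the nonzero eigenvalues of $M_\ve$ have modulus at least $|\ve|^N$. Then $P_\ve$ has at most one eigenvalue in $[-|\ve|^{4N},0)$. As $\ve\to0$ from one side:
\begin{enumerate}
\item If $|\Pi_\ve e|\ge|\ve|^N$, or if $\Pi_\ve e=0$ and $f$ is bounded above, there is none.
\item If $\Pi_\ve e=0$ and $f\gtrsim1/|\ve|$, there is one, and it equals $-4e^{-2\gamma-2f(\ve)}(1+O(\ve^\infty))$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\lambda=i\sqrt w$ with $0<w\le|\ve|^{4N}$, and put $H=F_\ve(\lambda)-L^{-1}e\otimes e$. There are constants $m_1,m_2>0$ with
\[
M_\ve+m_1w\le H\le M_\ve+m_2wL,
\]
and $wL=o(|\ve|^{3N})$. So every symmetric matrix between these two bounds is invertible and has $n_-(M_\ve)$ negative eigenvalues. Adding a nonnegative matrix of rank one lowers $n_-$ by at most one. By Lemma \ref{l:F}(4), this proves the first claim.

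By the rank one determinant formula, $-w$ is an eigenvalue exactly when $L+\langle H^{-1}e,e\rangle=0$. The inverse is decreasing along increasing segments of invertible matrices, so
\[
\langle(M_\ve+m_2wL)^{-1}e,e\rangle\le\langle H^{-1}e,e\rangle\le\langle(M_\ve+m_1w)^{-1}e,e\rangle.
\]
If $|\Pi_\ve e|\ge|\ve|^N$, the left side is positive and there is no eigenvalue. If $\Pi_\ve e=0$, the equation becomes
\[
L=f(\ve)+O(wL|\ve|^{-2N}).
\]
Since $L\gtrsim\lge$, it has no solution if $f$ is bounded above. If $f\gtrsim1/|\ve|$, it has one by the intermediate value theorem, because $L$ runs from $O(\lge)$ to $+\infty$. The formula for $-w$ then follows from \eqref{e:L}.
\end{proof}

\subsection{Definite perturbations}

We first eliminate all directions except $Z=\ker M_0\cap\ker A\cong\G_{-1}(V_0)$. This step needs no sign condition.

\begin{lem}\label{l:schur}
Assume \eqref{e:W}, and let $\ve^2\le|w|\lesssim|\ve|$. The compression of $F_\ve(\lambda)$ to $X\ominus Z$ has an inverse of size $O(L)$. The Schur complement on $Z$ is
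\[
G=\ve Q+w(L_0B+C)+\mathcal R,\qquad|\mathcal R(\phi,\phi')|\lesssim|L|\,\|\phi\|_*\|\phi'\|_*,
\]
where $\|\phi\|_*=|\ve||\phi|+|wL|B(\phi)^{1/2}$.
\end{lem}

\begin{proof}
Here $|L|\asymp\lge$. On $X\ominus Z=X_1\oplus X_2$ we have $F_\ve=M_0+L^{-1}A+O(\ve L)$. The $(1,1)$ block is invertible, and its Schur complement is $L^{-1}A_{22}+O(L^{-2})$. This gives the bound on the inverse. For $\phi\in Z$, both $F_\ve\phi$ and $F_\ve^*\phi$ are $O(\|\phi\|_*)$, so the correction term in $G$ obeys the stated bound. Finally, the compression of $F_\ve$ to $Z$ is $\ve Q+w(LB+C)+O(\ve^2L)$, and $w(L-L_0)=O(|wL|^2)$.
\end{proof}

\begin{lem}\label{l:rouche}
Assume also that $Q$ is positive definite on $Z$. Fix the sign of $\ve$, let $e^{2i\vartheta}=\sgn\ve$, and let $\tl_j$ be the solution of \eqref{e:model} with argument near $\vartheta$. For a large constant $K$, the disc
\[
\Delta_j=\{\lambda:|\log\lambda-\log\tl_j|\le K|\ve|\lge\}
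\]
contains as many resonances as there are $i$ with $\mu_i\equiv\mu_j$. Discs belonging to different functions $\mu_j$ are disjoint. If $\mu_j$ is not repeated, the resonant state, suitably normalized, is continuous in $\ve$ and has a nonzero limit which is independent of $\vartheta$ and of $\sgn\ve$.
\end{lem}

\begin{proof}
Choose a real $Q$-orthonormal basis of $Z$, and apply Rellich's theorem to $B+C/L$. We obtain eigenvectors $e_i(L)$ which are analytic in $1/L$ near $0$ and satisfy $e_i^Te_l=\delta_{il}$. Evaluate these at $L_0$. From $L_0Be_i=\mu_ie_i-Ce_i$ and $|\mu_i|\gtrsim1$ we get
\[
\|e_i\|_*=\|\bar e_i\|_*\lesssim\omega_i:=|\ve|+|\lambda^2\mu_i|.
\]
By Lemma \ref{l:schur},
\begin{equation}\label{e:Gil}
e_i^TGe_l=g_i\delta_{il}+O(|L|\omega_i\omega_l),\qquad g_i:=\ve-\lambda^2\mu_i(L_0(\lambda)).
\end{equation}

Suppose $\mu_i\equiv\mu_j$. By Lemma \ref{l:scalar}, $g_i$ has one simple zero in $\Delta_j$ and $|g_i|\asymp K\ve^2\lge$ on the boundary. Also $\omega_i\le3|\ve|$ in $\Delta_j$. Suppose instead $\mu_i\not\equiv\mu_j$. Then $\mu_i/\mu_j-1$ is a nonzero meromorphic function of $1/L_0$. So for some $N$ we have $|g_i|\ge|\ve||L|^{-N}$ throughout $\Delta_j$, while $\omega_i\lesssim|\ve L|$. This shows that the discs are disjoint.

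In both cases $|L|\omega_i^2/|g_i|\lesssim1/K$ on $\partial\Delta_j$. Divide the $(i,l)$ entry of \eqref{e:Gil} by $|g_ig_l|^{1/2}$. For large $K$ the error then has norm less than one. So the segment joining $\diag(g_i)$ to the matrix \eqref{e:Gil} consists of invertible matrices on $\partial\Delta_j$, and the two determinants have equally many zeros in $\Delta_j$.

Finally, suppose $\mu_j$ is not repeated, and let $\sum y_ie_i$ span the kernel of $G$ at the resonance. By \eqref{e:Gil}, $y_i=O(\ve L^{N+3})|y|$ for $i\ne j$, so we may normalize $y_j=1$. The component of the corresponding kernel vector of $F_\ve$ in $X\ominus Z$ is $O(\ve L^2)$. Hence the state tends to $U_{V_0}(0,0)e_j(\infty)$. It is continuous for $\ve\neq0$ because the resonance is simple.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:def}]
By Lemma \ref{l:F}(2), each of the $k+s$ small eigenvalues of $M_\ve$ is $\ve$ times a positive constant, up to $O(\ve^2)$. So $\G_0(V_\ve)=\{0\}$ for $\ve\ne0$, and (1) follows from \eqref{e:neig} and Theorem \ref{t:count}.

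For (2), use Lemma \ref{l:rouche} with $\vartheta=\pi/2$ for $\ve<0$ and $\vartheta=0$ for $\ve>0$. In the first case the resonances found lie in the upper half plane, so they give eigenvalues. In the second case they lie in $\Sigma_1(\delta)$, so they are the $k$ resonances of (1). In each disc they can be labeled continuously by \cite[Theorem II.5.2]{kato}.

For (3), we have $M_\ve^{-1}=\ve^{-1}Q^{-1}\Pi_0+O(1)$, with $Q$ acting on $\ker M_0$. Since $\langle u,e\rangle=\sqrt{2\pi}\,u_0$, the vector $Q^{-1}\Pi_0e$ corresponds to $\sqrt{2\pi}\,\psi/Q(\psi)$. Therefore $f(\ve)=-2\pi/(\ve Q(\psi))+O(1)$, and Lemma \ref{l:exp} with $N=2$ gives the eigenvalue. In the notation of that lemma, its kernel vector is $H^{-1}e=M_\ve^{-1}e+O(\ve^\infty)$. So a continuous family of states would tend to a nonzero multiple of $\psi$ as $\ve\to0$. For $\ve>0$ the small resonances in the cut plane lie in $\Sigma_1(\delta)$ or its mirror image, so Lemma \ref{l:quad} forces the limit to have $u_0=0$. This is a contradiction.
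\end{proof}

\subsection{Analytic families}

Let $V_\ve$ be real analytic. We first solve $\det F_\ve(w,L)=0$ for $w$, keeping $L$ as an independent variable.

\begin{lem}\label{l:factor}
There is an integer $K$ such that, when $|L|^{-1}$, $|\ve L^K|$ and $|wL^{k+3}|$ are small,
\begin{equation}\label{e:factor}
\det F_\ve(w,L)=h(\ve,w,L)\prod_{j=1}^k\big(w-w_j(\ve,L)\big),
\end{equation}
with $h$ analytic and nowhere zero. Each $L^{k+3}w_j$ is a convergent power series in $\ve L^K$ and $L^{-1/2}$, with real coefficients, which vanishes at $\ve=0$. Changing the sign of $L^{-1/2}$ permutes the $w_j$.
\end{lem}

\begin{proof}
Put $\sigma=1/L$, $w=\sigma^{k+3}\omega$, and $\ve=\sigma^Kx$. By \eqref{e:F}, $\det F_\ve$ is analytic in $(x,\omega,\sigma)$ near the origin. Let $m=k(k+3)-p+s$. By Lemma \ref{l:scale}, $\det F_0$ is $\sigma^m\omega^k$ times an analytic function which does not vanish at the origin. Indeed, the tail of its expansion is $O(\omega^{k+1}\sigma^{(k+2)(k+1)})$, and $(k+2)(k+1)>m$. Also $\det F_\ve-\det F_0=O(x\sigma^K)$. So if $K>m$, the function $\sigma^{-m}\det F_\ve$ is analytic. By the Weierstrass preparation theorem it is a unit times a monic polynomial of degree $k$ in $\omega$, and this polynomial reduces to $\omega^k$ at $x=0$. If $k=0$ we are done.

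The product of the distinct irreducible factors of the polynomial has a nonzero discriminant, of the form $x^{l}(\sigma^{l'}d(\sigma)+O(x))$ with $d(0)\ne0$. Increasing $K$ by $l'+1$ replaces $x$ by $\sigma^{l'+1}x$, and turns the discriminant into a monomial times a unit. The distinct roots then form a finite unbranched cover of a small bidisc with its axes removed. Hence they are single valued functions of $x^{1/q}$ and $\sigma^{1/q}$, where $q=k!$. They are bounded, so they extend analytically across the axes. (This is Jung's argument \cite{jung}.) Thus each root is a convergent series $\sum\gamma_{\alpha\beta}x^\alpha\sigma^\beta$ over nonnegative $\alpha,\beta\in q^{-1}\Z$.

For real $\ve$ and $L>0$ all the roots are real. Otherwise one of a conjugate pair would have $\im w<0$, contradicting Lemma \ref{l:F}(3). This applies to both signs of $x$, and to all determinations of $x^{1/q}$ and $\sigma^{1/q}$. So $\gamma_{\alpha\beta}$, $e^{i\pi\alpha}\gamma_{\alpha\beta}$, and $e^{2\pi i\beta}\gamma_{\alpha\beta}$ are all real. Therefore $\alpha\in\Z$ and $2\beta\in\Z$ whenever $\gamma_{\alpha\beta}\ne0$. The last claim holds because the polynomial is single valued in $\sigma$.
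\end{proof}

Suppose $w_j\not\equiv0$. In its series, take the lowest power of $\ve$, and among the terms with that power take the highest power of $L$. This gives
\begin{equation}\label{e:lead}
w_j(\ve,L)\sim\zeta\,\ve^aL^b\qquad\text{as }\ve\to0,\ L\to\infty,\ L=O(\lge),
\end{equation}
with $\zeta\ne0$ real, $a$ a positive integer, and $2b\in\Z$.

\begin{lem}\label{l:b}
In \eqref{e:lead}, $b\in\{-2,-1,-\frac12,0,1\}$. If $b=1$, then $a$ is even and $\zeta>0$. If $b=-2$, then $a$ is even and $\zeta<0$.
\end{lem}

\begin{proof}
Take $L=\lge e^{i\theta}$ with $0<\theta<\pi$. By Lemma \ref{l:F}(3), $F_\ve(w,L)$ is invertible when $-\pi<\arg w<-\theta$. Letting $\ve\to0$ from either side, we find
\[
\arg(\zeta\ve^a)+b\theta\notin(-\pi,-\theta)+2\pi\Z\qquad\text{for all }\theta\in(0,\pi).
\]
Suppose $\zeta\ve^a>0$. A small $\theta$ excludes $b<-1$, and $\theta$ slightly larger than $\pi/b$ excludes $b>1$. So $-1\le b\le1$. Suppose $\zeta\ve^a<0$. A small $\theta$ excludes $b>0$, and any $\theta$ with $\pi/(|b|-1)<\theta<2\pi/|b|$ excludes $b<-2$. So $-2\le b\le0$.

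If $a$ is odd, both signs of $\zeta\ve^a$ occur. If $b\notin\Z$, both signs also occur, since changing the sign of $L^{-1/2}$ gives a root with $-\zeta$ in place of $\zeta$. In these two cases $-1\le b\le0$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:an}]
Let $k'$ be the number of $w_j$ which vanish identically. For each of the others, define $(a_j,b_j,c_j)=(a,b,-\zeta(a/2)^b)$ from \eqref{e:lead}. Lemma \ref{l:b} gives the restrictions in (4). The examples completing (4) are in Section \ref{s:ex}.

By Lemma \ref{l:scalar}, the equation $w=w_j(\ve,L(\lambda))$ has a simple solution obeying \eqref{e:rate} near each angle $\vartheta$ with $e^{2i\vartheta}=\sgn(c_j\ve^{a_j})$. This solution is continuous in $\ve$. Exactly one such angle belongs to $\Sigma_n$, so \eqref{e:factor} yields $k-k'$ resonances in $\Sigma_n(\delta)$. By Theorem \ref{t:count}, $k(V_\ve)\le k'$. On the other hand, $\det F_\ve$ is divisible by $w^{k'}$, so $k(V_\ve)\ge k'$ by Lemma \ref{l:scale}. Hence $k(V_\ve)=k'$ and there are no other resonances in $\Sigma_n(\delta)$. This proves (1).

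If $c_j\ve^{a_j}<0$, the solution near $\vartheta=\pi/2$ gives an eigenvalue. If $c_j\ve^{a_j}>0$, the solution near $\vartheta=0$ is not in the closed upper half plane, so it is in the fourth quadrant. These choices define a continuous family through $\ve=0$. To construct the states, note that the entries of $F_\ve(w_j(\ve,L),L)$ are convergent power series in $\ve L^K$ and $L^{-1/2}$, and that its determinant is zero. Such series form an integral domain, so there is a nonzero kernel vector whose entries are such series. Divide it by its leading monomial, chosen as in \eqref{e:lead}. The result is continuous along our family, and tends to the same nonzero vector as $\ve\to0$ from either side. Applying $U_{V_\ve}$ proves (2).

By Rellich's theorem, $M_\ve$ has analytic eigenvalues and analytic orthonormal eigenvectors. So for large $N$ the hypothesis of Lemma \ref{l:exp} holds. Moreover, either $|\Pi_\ve e|\ge|\ve|^N$ for all small $\ve\ne0$, or $\Pi_\ve e=0$ for all small $\ve\ne0$ and $f$ is meromorphic. Take $N$ larger than every $a_j$. By \eqref{e:factor} and the uniqueness in Lemma \ref{l:scalar}, the eigenvalues in $(-\delta^2,-|\ve|^{4N})$ are exactly those in (2). Now Lemma \ref{l:exp} gives (3).
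\end{proof}

\section{Examples}\label{s:ex}

We complete the proof of Theorem \ref{t:an}(4). Since $\ve$ may be replaced by any nonzero real multiple of a positive integer power of $\ve$, it suffices to realize
\[
(a,b)=(1,0),\quad(1,-1),\quad(2,1),\quad(1,-\tfrac12),\quad(2,-2).
\]
Let $j_{\ell,m}$ be the $m$th positive zero of $J_\ell$. The well $-g^2\one_\D$ has a bounded zero energy solution in the mode $\ell$ exactly when $J_{|\ell|-1}(g)=0$ \cite[Lemma 3.2]{cdg}. The first two pairs are given by $(\ve-j_{1,1}^2)\one_\D$ and $(\ve-j_{0,1}^2)\one_\D$, by \cite{cdg} or Theorem \ref{t:def}. For the other three, we write $w$ as a scale times a new variable $\xi$, and show that a rescaled determinant converges to a polynomial in $\xi$ with a nonzero root. Hurwitz's theorem then gives a resonance on that scale.

\subsection{An $s$-resonance coupled to an eigenvalue}

Let $V_0=-j_{1,1}^2\one_\D$, so that $\G_0(V_0)$ consists of the modes $0$ and $\pm2$. Let $V_\ve=V_0+\ve W$, with
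\[
W=J_0(j_{1,1}r)J_2(j_{1,1}r)\cos2\theta\;\one_\D .
\]
Then $X_3=\{0\}$, and the blocks of $Q$ satisfy $Q_{44}=0$ and $Q_{24}\ne0$. Put $\tau=\lge$ and $w=\ve^2\tau\xi$, so that $L\sim\tau$. Let $S=\diag(1,\tau^{1/2},\ve^{-1}\tau^{-1/2})$ on $X_1\oplus X_2\oplus X_4$. By \eqref{e:F},
\[
SF_\ve S\to M_{11}\oplus\begin{pmatrix}A_{22}&Q_{24}\\Q_{42}&\xi C_{44}\end{pmatrix}.
\]
The determinant vanishes at $\xi=Q_{24}C_{44}^{-1}Q_{42}/A_{22}>0$. This gives $(a,b)=(2,1)$.

\subsection{A $p$-resonance coupled to an eigenvalue}

For $\ell\ge1$ and $0\le r_0<1$, let $g_{\ell,m}(r_0)$ be the $m$th eigenvalue of the form
\[
\int_0^1\big(|R'|^2+\ell^2r^{-2}|R|^2\big)r\,dr+\ell|R(1)|^2\qquad\text{relative to}\qquad\int_{r_0}^1|R|^2r\,dr.
\]
These are the values of $g$ for which $-g\one_{\{r_0<r<1\}}$ has a bounded zero energy solution in the mode $\ell$. They are continuous in $r_0$ and strictly increasing in $\ell$. At $r_0=0$ we have $g_{1,2}=j_{0,2}^2<j_{3,1}^2=g_{4,1}$. As $r_0\to1$, the test function $r^4$ gives $g_{4,1}\lesssim(1-r_0)^{-1}$, while Poincar\'e's inequality on $\{R(1)=0\}$ gives $g_{1,2}\gtrsim(1-r_0)^{-2}$. So $g_{1,2}=g_{4,1}$ for some $r_0$. Let $V_0$ be the corresponding annular well.

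By the monotonicity in $\ell$, $\G_{-1}(V_0)$ is spanned by functions $R_1(r)e^{\pm i\theta}$ and $R_4(r)e^{\pm4i\theta}$, with $R_1$, $R_4$ real. Let $V_\ve=V_0+\ve W$ with $W=R_1R_4\cos3\theta\,\one_\D$. In this basis $B$ and $C$ are diagonal. The only nonzero entries of $Q$ couple $1$ with $4$ and $-1$ with $-4$, and they all equal $Q_*=\pi\int_0^1R_1^2R_4^2\,r\,dr>0$. Put $\tau=\frac12\lge$ and $w=\ve\tau^{-1/2}\xi$. By Lemma \ref{l:schur},
\[
\ve^{-4}\det G\to\big(B(R_1e^{i\theta})\,C(R_4e^{4i\theta})\,\xi^2-Q_*^2\big)^2.
\]
This gives $(a,b)=(1,-\frac12)$.

\subsection{M\"obius transforms of a $p$-resonance}\label{s:mob}

Identify $\R^2$ with $\mathbb C$, and consider $-g(1+\eta\re z^2)\one_\D$. At $\eta=0$, $g=j_{0,1}^2$, the bounded zero energy solutions are spanned by a $\cos\theta$ mode and a $\sin\theta$ mode. To first order in $\eta$, their critical values of $g$ move in opposite directions. So we can fix a small $\eta\ne0$ and a value of $g$ for which this potential, call it $V_*$, has $\G_0(V_*)$ spanned by a single function $u_*=r^{-1}\cos\theta+O(r^{-3})$. Here we use that $u_*$ is odd in $x_1$ and even in $x_2$. Thus $k(V_*)=p(V_*)=1$ and $s(V_*)=0$.

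For small real $m$ and $t$, let
\[
\Phi_t(z)=\frac{z+t}{1+tz},\qquad V_{m,t}=(1-m)\,|\Phi_t'|^2\,V_*\circ\Phi_t.
\]
The map $\Phi_t$ preserves $\D$, so $V_{m,t}$ is analytic in $(m,t)$. By conformal invariance of the Dirichlet integral, $q_{V_{m,t}}(u\circ\Phi_t,u\circ\Phi_t)=q_{V_{m,0}}(u,u)$. Hence $\dim\G_0$ and $n_-(M)$ do not depend on $t$. Theorem \ref{t:def}, applied to $m\mapsto V_{m,0}$, and \eqref{e:neig} now show the following.
\begin{itemize}
\item If $m\ne0$, then $\G_0(V_{m,t})=\{0\}$. There is one small eigenvalue if $m<0$, and none if $m>0$.
\item The space $\G_0(V_{0,t})$ is spanned by $u_*\circ\Phi_t$, whose limit at infinity is $u_*(1/t)=t+O(t^3)$.
\end{itemize}
In particular $k(V_{m,t})=0$ unless $m=t=0$.

\subsubsection{The exponent $b=-2$}

Take $(m,t)=(\ve^3,\ve)$. Let $\phi_\ve\in X$ correspond to $u_*\circ\Phi_\ve$. Then $M_\ve\phi_\ve=O(\ve^3)$, $\langle A\phi_\ve,\phi_\ve\rangle\sim2\pi\ve^2$, and $\langle B\phi_\ve,\phi_\ve\rangle\to\pi$. Put $\tau=\lge$ and $w=\ve^2\tau^{-2}\xi$. In a basis consisting of a basis of $X_1$ and the vector $\ve^{-1}\tau^{1/2}\phi_\ve$, the form $F_\ve$ converges to $M_{11}\oplus\pi(2+\xi)$. Hence
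\[
\lambda^2\sim2\ve^2\lge^{-2}.
\]
This gives $(a,b)=(2,-2)$ and finishes the proof of Theorem \ref{t:an}. Since $k=1$, this is the only triple. So the small eigenvalue present for $\ve<0$ is the exponentially small one, although $P_0$ has no $s$-resonance.

\subsubsection{A smooth family without persistence}

Finally we show that the absorbing hypothesis cannot simply be dropped from the ``if'' part of Theorem \ref{t:persist}. Take the $C^\infty$ curve
\[
(m,t)=e^{-1/\ve^2}(-1,0)\ \text{ for }\ve<0,\qquad(m,t)=e^{-1/\ve^2}\big(\cos\tfrac1\ve,\sin\tfrac1\ve\big)\ \text{ for }\ve>0.
\]
Then $P_0$ has a $p$-resonance, and there is an eigenvalue $E_\ve\to0$ for $\ve<0$. For small $\ve>0$, Theorem \ref{t:count} gives exactly one resonance $\lambda^*_\ve$ in $\Sigma_1(\delta)$. It is continuous and never reaches the boundary of the sector.

Suppose $E_\ve$ persists, with continuation $\lambda_\ve$. At a small value of $\ve>0$ where $m>0$, there is no small eigenvalue and no zero resonance. So, after a reflection if necessary, $\lambda_\ve=\lambda^*_\ve$ at this value. The set of small $\ve>0$ where the two agree is open and closed, so they agree for all small $\ve>0$.

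Now consider the values of $\ve>0$ where $t=0$ and $m<0$. Apply Lemma \ref{l:rouche} to $m\mapsto V_{m,0}$, with $\vartheta=-\pi/2$. Here $\mu_1$ is affine with positive slope, and $\im L_0\to\pi$. So \eqref{e:model} gives
\[
\arg\lambda^*_\ve+\frac\pi2=-\frac12\arg\mu_1(L_0)+O(m\log|m|)\sim-\frac{\pi}{\lvert\log|m|\rvert}<0.
\]
Thus $\lambda^*_\ve$ lies outside the cut plane for arbitrarily small $\ve>0$, and $E_\ve$ does not persist.

\end{document}
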